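\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Iterated differences, odd polynomials and a sign-reversing involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergelson and Zelada proved that if $v$ is an odd real polynomial of degree at most $2\ell-1$, then the set of $n\in\N$ for which $v(n)$ is within $\epsilon$ of an integer contains an $\ell$-th iterated difference of every increasing sequence. We give a one-page proof of this theorem and of its finitary form. The monomials in the expansion of $v$ at an iterated difference are matched in pairs, and one application of Ramsey's theorem makes every pair nearly cancel modulo $1$. No ultrafilters and no induction on the degree are needed. The same matching gives a short proof of the converse theorem.
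\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof of a theorem of Bergelson and Zelada \cite{BZ} on diophantine inequalities for odd polynomials.

For a real polynomial $v$ and $\epsilon>0$, write
\[
\mathcal R(v,\epsilon)=\{n\in\N=\{1,2,\dots\}\,|\,\|v(n)\|<\epsilon\},
\]
where $\|x\|$ is the distance from $x$ to $\Z$. If $v(x)=\alpha x$, then by the pigeonhole principle $\mathcal R(v,\epsilon)$ contains a difference $n_j-n_i$, $i<j$, of every increasing sequence in $\N$. This fails for $v(x)=\alpha x^2$ with $\alpha$ irrational and $\epsilon$ small \cite[pp.~177--178]{F}. It was discovered in \cite{BZ} that the property survives for \emph{odd} polynomials, provided that differences are iterated.

Put $\partial(x)=x$ and, for $h=1,2,4,\dots$,
\[
\partial(x_1,\dots,x_{2h})=\partial(x_{h+1},\dots,x_{2h})-\partial(x_1,\dots,x_h).
\]
Thus $\partial(x_1,x_2,x_3,x_4)=(x_4-x_3)-(x_2-x_1)$. An \emph{$\ell$-th difference} of a finite or infinite sequence $(n_k)$ is a number $\partial(n_{k_1},\dots,n_{k_{2^\ell}})$ with $k_1<\dots<k_{2^\ell}$. A set $E\subseteq\N$ is called $\Delta_\ell^*$ if it contains an $\ell$-th difference of each infinite increasing sequence in $\N$. The main theorem of \cite{BZ} is the following.

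\begin{thm}[{\cite[Theorem 1.2]{BZ}}]\label{main}
Let $\ell\in\N$, let $v(x)=a_1x+a_3x^3+\dots+a_{2\ell-1}x^{2\ell-1}$ have real coefficients, and let $\epsilon>0$. Then $\mathcal R(v,\epsilon)$ is $\Delta_\ell^*$.
\end{thm}

We prove it in a stronger, finitary form.

\begin{thm}[Cf. {\cite[Theorem 3.8]{BZ}}]\label{finitary}
Given $\ell\in\N$ and $\epsilon>0$, there is an $r=r(\ell,\epsilon)$ with the following property. For every $v$ as in Theorem \ref{main}, every sequence $n_1,\dots,n_r$ of real numbers has an $\ell$-th difference $y$ with $\|v(y)\|<\epsilon$.
\end{thm}

For $r\ge2^\ell$, a set $E\subseteq\N$ is called $\Delta_{\ell,r}^*$ if it contains an $\ell$-th difference of each sequence of $r$ integers whose $\ell$-th differences are all positive. Theorem \ref{finitary} shows that $\mathcal R(v,\epsilon)$ is $\Delta^*_{\ell,r}$ with $r$ independent of $v$, which is the statement of \cite[Theorem 3.8]{BZ}.

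The only earlier proofs we know of are the two in \cite{BZ}, and both are inductions on $\ell$. The first computes limits along iterated differences of ultrafilters. The computation is brief, but it rests on a correspondence between these ultrafilters and $\Delta_\ell^*$ sets \cite[Section 2]{BZ}, and it does not give the uniform $r$. The second gives the uniform $r$ by a longer argument, which calls on Ramsey's theorem and on a finite intersection property at each stage.

Our proof has two steps.
\begin{enumerate}[(1)]
\item For odd $d<2\ell$, the terms in the expansion of $\partial(x_1,\dots,x_{2^\ell})^d$ fall into pairs. The two terms of a pair have opposite signs and, read from left to right, the same list of exponents.
\item By Ramsey's theorem, we may assume that the value of a monomial modulo $1$ depends, up to a small error, only on its list of exponents.
\end{enumerate}
The first step is a fact about $d$ tokens placed on a line, and it involves no approximation. It also shows where the bound $2\ell-1$ comes from: an obstruction to the pairing needs two tokens on each of $\ell$ scales, and one more.

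The second step is a standard use of Ramsey's theorem. A version of it appears in the treatment of $\alpha x^3$ in \cite[Proposition 3.7]{BZ}, and the related notion of $\mathcal R$-limit is developed in \cite{BZ2}. The contribution of this note is the pairing in the first step, which we have not seen elsewhere. It has some relatives. The inductions in \cite{BZ} also use the fact that when an odd degree is split in two, exactly one part is odd. The coefficients of $\partial$ are the Thue--Morse signs, whose cancellation properties go back to Prouhet (see \cite{AS}). Recursive sign reversals are also used to cancel low-order terms of time-ordered expansions in quantum control \cite{KL}.

By looking at the terms that the pairing leaves over, we also recover the characterization proved in Sections 4 and 5 of \cite{BZ}.

\begin{thm}[{\cite[Theorems 1.4 and 5.1]{BZ}}]\label{char}
For $\ell\in\N$ and $v\in\R[x]$, these conditions are equivalent:
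\begin{enumerate}[(i)]
\item $v=u+w$, where $u$ is odd of degree at most $2\ell-1$ (possibly zero), $w\in\Q[x]$ and $w(0)\in\Z$.
\item Each set $\mathcal R(v,\epsilon)$, $\epsilon>0$, is $\Delta^*_{\ell,r}$ for some $r$.
\item Each set $\mathcal R(v,\epsilon)$, $\epsilon>0$, is $\Delta^*_{\ell}$.
\end{enumerate}
\end{thm}

Section \ref{prelim} fixes notation and recalls Ramsey's theorem. Section \ref{proof} completes the proof of Theorems \ref{main} and \ref{finitary}. Sections \ref{converse} and \ref{charsec} are needed only for Theorem \ref{char}. No result of \cite{BZ} is used in any proof.

\section{Signs and Ramsey's theorem}\label{prelim}

From now on $\ell\in\N$ is fixed and $N=2^\ell$. Unwinding the definition gives
\[
\partial(x_1,\dots,x_N)=\sum_{i=1}^N\sigma_ix_i,
\]
where $\sigma_i=(-1)^z$ and $z$ is the number of zeros among the $\ell$ binary digits of $i-1$. In particular $\sigma_N=1$.

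The \emph{dyadic intervals} are $\{1,\dots,N\}$ and the intervals obtained from it by repeated halving. If $J$ is a dyadic interval with $|J|\geq2$, then adding $|J|/2$ to a point $i$ of its left half changes exactly one binary digit of $i-1$. Hence
\begin{equation}\label{flip}
\sigma_{i+|J|/2}=-\sigma_i\quad\text{for all $i$ in the left half of $J$.}
\end{equation}

\begin{rem}\label{positive}
An increasing sequence in $\N$ has a subsequence in which each term is at least twice the previous one. Each term of this subsequence exceeds the sum of the earlier terms, and $\sigma_N=1$, so all its $\ell$-th differences are positive. Therefore every $\Delta^*_{\ell,r}$ set is $\Delta_\ell^*$, and Theorem \ref{finitary} implies Theorem \ref{main}.
\end{rem}

The one outside result needed for Theorem \ref{finitary} is the following.

\begin{thm}[Ramsey \cite{R}]\label{ramsey}
For all $D,c,N\in\N$ there is an $r\in\N$ with the following property. If, for each $s\in\{1,\dots,D\}$, the $s$-element subsets of $\{1,\dots,r\}$ are colored with at most $c$ colors, then there is an $N$-element set $H\subseteq\{1,\dots,r\}$ such that any two subsets of $H$ of the same size $s\le D$ have the same color.\footnote{To deduce this from the version for a single size, color each $D$-element set by the list of colors of its initial segments, take a monochromatic set with $N+D-1$ elements, and delete its $D-1$ largest elements.}
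\end{thm}

\section{Pairs of terms and diophantine inequalities}\label{proof}

The cubic case shows what to look for. With $X=x_2-x_1$ and $Y=x_4-x_3$,
\[
\partial(x_1,x_2,x_3,x_4)^3=(Y^3-X^3)+3(X^2x_4-X^2x_3)+3(x_1Y^2-x_2Y^2).
\]
In each bracket, the second polynomial is obtained from the first by renaming variables without changing their order. We first show that this happens in general.

\subsection{The pairing}

Expand, without collecting terms,
\begin{equation}\label{expand}
\partial(x_1,\dots,x_N)^d=\sum_{(i_1,\dots,i_d)\in\{1,\dots,N\}^d}\sigma_{i_1}\cdots\sigma_{i_d}\;x_{i_1}\cdots x_{i_d}.
\end{equation}
The term indexed by $(i_1,\dots,i_d)$ has \emph{sign} $\sigma_{i_1}\cdots\sigma_{i_d}$. Its monomial can be written uniquely as $x_{j_1}^{e_1}\cdots x_{j_s}^{e_s}$ with $j_1<\dots<j_s$ and $e_1,\dots,e_s\ge1$. We call $(e_1,\dots,e_s)$ the \emph{type} of the term.

\begin{lem}\label{pairing}
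If $d$ is odd and $d<2\ell$, then the terms of \eqref{expand} can be divided into pairs so that the two terms of each pair have the same type and opposite signs.
\end{lem}

\begin{proof}
Picture a term as $d$ labeled tokens, placed at the positions $i_1,\dots,i_d$. Its type lists the sizes of the non-empty piles from left to right.

Start with $J=\{1,\dots,N\}$ and perform the following \emph{descent}. Since $J$ holds an odd number of tokens, one of its halves holds an odd number and the other an even number. If the even half is empty, halt. Otherwise discard the even half, let $J$ be the odd half, and repeat.

Each discarded half holds at least two tokens, and $J$ always holds at least one. Reaching a one-point interval would take $\ell$ discards, and hence at least $2\ell+1$ tokens. So the descent halts, at a dyadic interval $J$ that holds an odd number of tokens, all in one half.

Slide these tokens by $|J|/2$ into the other half of $J$, and leave the remaining tokens in place. This gives a new term.
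\begin{itemize}
\item It has the same type, because the piles in $J$ move together and stay in $J$.
\item It has the opposite sign, by \eqref{flip}, because an odd number of tokens have moved.
\item Its descent is the same, because tokens have moved only within $J$. So it halts at $J$ too, and the rule slides the tokens back.
\end{itemize}
The rule is therefore an involution without fixed points, and its orbits are the required pairs.
\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem \ref{finitary}]
Write $v(x)=\sum_d a_dx^d$, where $d$ runs over the odd numbers in $\{1,\dots,2\ell-1\}$. For these $d$, Lemma \ref{pairing} produces $P=\frac12\sum_dN^d$ pairs in all. Choose an integer $M\ge P/\epsilon$, and cut $[0,1)$ into $M$ half-open arcs of length $1/M$.

Color each set $\{k_1<\dots<k_s\}\subseteq\{1,\dots,r\}$ with $s<2\ell$ as follows. For every $(e_1,\dots,e_s)\in\N^s$ whose sum $d$ is odd and less than $2\ell$, record which arc contains
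\[
a_d\,n_{k_1}^{e_1}\cdots n_{k_s}^{e_s}\pmod 1.
\]
There are fewer than $4^\ell$ such tuples, so there are at most $M^{4^\ell}$ colors for each $s$. Thus, for an $r$ depending only on $\ell$ and $\epsilon$, Theorem \ref{ramsey} gives a set $H=\{h_1<\dots<h_N\}$ on which the color of a subset depends only on its size.

Put $x_i=n_{h_i}$ and $y=\partial(x_1,\dots,x_N)$, and expand $v(y)=\sum_da_dy^d$ by \eqref{expand}. By the choice of $H$, two monomials of the same type lie in the same arc once they are multiplied by $a_d$. Paired terms have the same type and opposite signs, so the contribution of each pair to $v(y)$ is at distance less than $1/M$ from $\Z$. Summing over the pairs, we get $\|v(y)\|<P/M\le\epsilon$.
\end{proof}

By Remark \ref{positive}, Theorem \ref{main} is proved as well.

\section{A converse for monomials}\label{converse}

In this section we show that neither the parity condition nor the bound on the degree can be relaxed.

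\begin{thm}\label{monomial}
Let $\alpha$ be irrational, and let $d\in\N$ be even or greater than $2\ell$. Then $\mathcal R(\alpha x^d,\frac14)$ is not $\Delta_\ell^*$.
\end{thm}

We begin by finding a type whose terms do not cancel.

\begin{lem}\label{survivor}
If $d\in\N$ is even or greater than $2\ell$, then there is a type $e$ such that the signs of the terms of type $e$ in \eqref{expand} have a positive sum.
\end{lem}

\begin{proof}
If $d$ is even, take $e=(d)$. The $N$ terms of this type all have sign $+1$.

If $d$ is odd, take $e=(2,\dots,2,d-2\ell)$, with $\ell$ twos. The terms of type $e$ whose descent halts cancel in pairs, exactly as in the proof of Lemma \ref{pairing}. For any other term of type $e$, the descent reaches a one-point interval $\{i\}$. The pile at $i$ is odd, so it is the rightmost pile, and the sign of the term is $\sigma_i$. Each discarded half holds a token, and so lies to the left of $i$. Hence $i=N$ and the sign is $+1$.

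There is at least one such term: place two tokens at each of $N-2^{\ell-1},\dots,N-2,N-1$ and the remaining $d-2\ell$ tokens at $N$.
\end{proof}

Next we build a sequence that detects only this type. The idea of using a chain of auxiliary irrationals comes from \cite[Section 4]{BZ}. We use the following consequence of Weyl's equidistribution theorem \cite{W}: if $1,\beta_1,\dots,\beta_s$ are linearly independent over $\Q$, then the point $(n^f\beta_j)_{1\le f\le d,\,1\le j\le s}$ lies in any given non-empty open subset of $(\R/\Z)^{ds}$ for infinitely many $n\in\N$.

\begin{proof}[Proof of Theorem \ref{monomial}]
Let $e=(e_1,\dots,e_s)$ be given by Lemma \ref{survivor}, and let $C>0$ be the sum of signs. Put $\beta_0=1/(2C)$ and $\beta_s=\alpha$, and choose $\beta_1,\dots,\beta_{s-1}$ so that $1,\beta_1,\dots,\beta_s$ are linearly independent over $\Q$. Let $\delta=1/(4dN^d)$. By Weyl's theorem we can choose, one after another, integers $1=n_0<n_1<n_2<\cdots$ such that for $k\ge1$, $1\le f\le d$ and $1\le j\le s$,
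\[
\|n_k^f\beta_j-\beta_{j-1}\|<\frac{\delta}{n_{k-1}^d}\quad\text{if }f=e_j,
\qquad
\|n_k^f\beta_j\|<\frac{\delta}{n_{k-1}^d}\quad\text{if }f\ne e_j.
\]
Let $m$ be a product of at most $d$ factors from $\{n_0,\dots,n_{k-1}\}$, with repetitions allowed. Then, modulo $1$, the number $mn_k^f\beta_j$ is within $\delta$ of $m\beta_{j-1}$ if $f=e_j$, and within $\delta$ of $0$ otherwise.

Use this to remove the powers one at a time, from the right, in
\begin{equation}\label{peel}
n_{k_1}^{f_1}\cdots n_{k_t}^{f_t}\,\beta_s,\qquad 1\le k_1<\dots<k_t,\quad f_1,\dots,f_t\geq1,\quad f_1+\dots+f_t=d.
\end{equation}
The process compares $f_t$ with $e_s$, then $f_{t-1}$ with $e_{s-1}$, and so on, and it ends at $0$ at the first mismatch. Both lists consist of positive integers with sum $d$, so a mismatch occurs unless they are equal. There are at most $d$ steps. Hence, modulo $1$, the number \eqref{peel} is at distance less than $d\delta$ from $\beta_0$ if $(f_1,\dots,f_t)=e$, and from $0$ otherwise.

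Summing over the $N^d$ terms of \eqref{expand}, we find that every $\ell$-th difference $y$ of $(n_k)_{k\ge1}$ satisfies
\[
\|\alpha y^d-\tfrac12\|=\|\alpha y^d-C\beta_0\|<N^dd\delta=\tfrac14 .
\]
So no such $y$ belongs to $\mathcal R(\alpha x^d,\frac14)$.
\end{proof}

\section{The polynomials for which the sets $\mathcal R(v,\epsilon)$ are $\Delta_\ell^*$}\label{charsec}

It remains to pass from monomials to polynomials. Here we use the infinite form of Ramsey's theorem \cite{R}: for any finite coloring of the $N$-element subsets of $\N$, some infinite set has all its $N$-element subsets of one color.

\begin{proof}[Proof of Theorem \ref{char}]
(i)$\implies$(ii): Choose $q\in\N$ with $qw\in\Z[x]$, and let $r$ be given by Theorem \ref{finitary}. Among any $qr$ integers there are $r$ that are congruent modulo $q$. Every $\ell$-th difference $y$ of these $r$ integers is divisible by $q$, so that $w(y)\in\Z$. One of these differences also has $\|u(y)\|<\epsilon$. Hence $\mathcal R(v,\epsilon)$ is $\Delta^*_{\ell,qr}$.

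(ii)$\implies$(iii): This is Remark \ref{positive}.

(iii)$\implies$(i): Let $G$ be the set of real polynomials that satisfy (iii). It contains $0$, and we claim that it is a group under addition. Take $g_1,g_2\in G$, $\epsilon>0$ and an increasing sequence in $\N$. By Ramsey's theorem, there is a subsequence whose $\ell$-th differences lie either all inside or all outside $\mathcal R(g_1,\epsilon/2)$. Since $g_1\in G$, they lie inside. Since $g_2\in G$, one of them also lies in $\mathcal R(g_2,\epsilon/2)$, and hence in $\mathcal R(g_1-g_2,\epsilon)$. Thus $g_1-g_2\in G$.

Moreover, if $g(x)\in G$ then $g(2x)\in G$, as one sees by applying (iii) to the sequence $(2n_k)$. So $G$ is preserved by each of the operators
\[
g(x)\mapsto g(2x)-2^jg(x),\qquad j\ge0.
\]
The $j$-th operator multiplies the coefficient of $x^d$ by $2^d-2^j$.

Now let $v(x)=\sum_{d=0}^ma_dx^d\in G$, and fix $d\in\{1,\dots,m\}$. Applying the operators for all $j\in\{0,\dots,m\}\setminus\{d\}$ shows that $ca_dx^d\in G$ for some non-zero integer $c$. By Theorem \ref{monomial}, $a_d$ is rational whenever $d$ is even or greater than $2\ell$. Thus $v-a_0$ satisfies (i), and so it belongs to $G$. It follows that the constant polynomial $a_0$ belongs to $G$, which forces $a_0\in\Z$. Hence $v$ satisfies (i).
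\end{proof}

\end{document}
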